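\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cone}{\operatorname{cone}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{The Auslander--Reiten Conjecture for Connected, Local\\
and Certain Pointed Hopf Algebras in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Etingof and Ostrik conjectured in \cite{EO} that the cohomology of a
finite dimensional Hopf algebra is finitely generated. In characteristic
$p$ this is known for finite group schemes \cite{FS}, for their Drinfeld
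doubles \cite{Negron}, and for particular families of connected and
pointed Hopf algebras \cite{ESW}, \cite{NWW}. The results on pointed Hopf
algebras over abelian groups in \cite{MPSW} and \cite{AAPW} concern
characteristic zero. Finite generation is also the usual route to three
basic statements. The first is the Auslander--Reiten conjecture
\cite{AR}, which for a Hopf algebra says that a module with no
self-extensions in positive degrees is projective. The second is that
gaps in cohomology have bounded length, as shown for finite groups in
\cite{BCR}. The third is that a non-semisimple Hopf algebra has a
non-nilpotent cohomology class of positive degree.

We prove these three statements, in every positive characteristic, for
all finite dimensional connected Hopf algebras, all local ones, and all
pointed ones whose group of group-like elements is an extension of an
abelian group by a normal $p$--group. They also hold for the duals,
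twists and cocycle deformations of these. To our knowledge they were open
even for connected Hopf algebras. We use no classification, and we assume
nothing about the dimension, the size of $p$, or generation in degree
one. We do not prove finite generation: the Etingof--Ostrik conjecture
remains open for these algebras.

The main step is a theorem about algebras. If the associated graded
algebra of a filtered algebra in characteristic $p$ has finitely
generated cohomology, then every module becomes perfect after finitely
many cones of self-maps. The method of proof, $p$th powers combined with
a vanishing line, comes from the construction of self-maps by Hopkins and
Smith \cite{HS} and Palmieri \cite{Palmieri}. Randal-Williams \cite{RW}
has used it for homological stability. Powers of cocycles in the
cohomology of Hopf algebras appear in \cite{Wilkerson} and \cite{NWW}.
Those two papers produce classes in the cohomology of the trivial module.
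We lift each class only after the preceding ones have been killed, and
for this no hypothesis on the filtration is needed.

The paper is organized as follows. Section~\ref{convention} fixes the
notation. Section~\ref{Reducible} gives a self-contained account of
reducible objects and of what reducibility implies.
Section~\ref{Filtered} proves the result on filtered algebras,
Theorem~\ref{filtered}. Section~\ref{Technical} contains the lemmata that
we need to construct filtrations. In Section~\ref{Applications} we obtain
the main result, Theorem~\ref{main}, and we show by a computation that
Theorem~\ref{filtered} is false in characteristic zero.

\section{Notation and conventions}\label{convention}

\noindent The field $k$ is algebraically closed of characteristic $p>0$,
except in Section~\ref{zero}. Algebras and modules are finite
dimensional, except for Rees algebras, their modules and endomorphism
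complexes. Modules are left modules and complexes are cohomological.

\noindent We write $D^b(A)$ for the bounded derived category of $A$, and
$\Ext^n_A(X,Y)=\Hom_{D^b(A)}(X,Y[n])$. An object is perfect if it is
isomorphic to a bounded complex of projective modules. Equivalently,
$\Ext_A^n(X,A/\operatorname{rad}A)=0$ for all large $n$.

\noindent If $A$ is self-injective, the quotient of $D^b(A)$ by the
perfect objects is the stable module category \cite{Rickard}. Its graded
morphism spaces are denoted by $\tExt^n_A(X,Y)$, for $n\in\Z$. On modules
they agree with $\Ext^n_A$ for $n\geq1$. Finite dimensional Hopf algebras
are self-injective.

\noindent A filtration of an algebra $A$ is an increasing family of
subspaces $F_iA$, $i\in\Z$, such that $1\in F_0A$,
$F_iA\cdot F_jA\subseteq F_{i+j}A$, $F_iA=0$ for $i\ll0$ and $F_iA=A$ for
$i\gg0$. Negative indices allow for the powers of a nilpotent ideal. The
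degree in $\gr A$ is called the weight.

\noindent A Hochschild class $x\in HH^n(B)$ of even degree acts on
$D^b(B)$ by natural morphisms $x_X\colon X\to X[n]$ compatible with the
shift. In particular $x_X$ is central in $\Ext^*_B(X,X)$. We say that $B$
satisfies (Fg) if there are Hochschild classes $x_1,\ldots,x_r$ of
positive even degrees such that $\Ext^*_B(X,Y)$ is a finitely generated
$k[x_1,\ldots,x_r]$--module for all $X,Y\in D^b(B)$. This is the
finiteness condition of \cite{EHSST}.

\noindent Coproducts are written $\Delta(h)=h_{(1)}\otimes h_{(2)}$. A
Hopf algebra is connected if its coradical is $k$, so local Hopf algebras
are the duals of connected ones. For coradical filtrations, biproducts
and the Drinfeld double $D(H)$ we refer to \cite{Montgomery}.

\section{Reducible objects}\label{Reducible}

The following notion is a variant of Bergh's reducible complexity
\cite{Bergh}, and the proof of Lemma~\ref{gaps} is the usual argument in
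that setting.

\begin{defn}
An object $X\in D^b(A)$ is $0$--reducible if it is perfect. For $r\geq1$,
it is $r$--reducible if there is a morphism $f\colon X\to X[d]$, with $d$
positive and even, such that the cone of $f^e\colon X\to X[ed]$ is
$(r-1)$--reducible for every $e\geq1$. It is reducible if it is
$r$--reducible for some $r$.
\end{defn}

\begin{rem}\label{functor}
Taking $e=1$ at each step, we get objects and morphisms
\begin{align}\label{chain}
X_0=X,\qquad f_i\colon X_{i-1}\to X_{i-1}[d_i],\qquad
X_i=\cone(f_i)\qquad(1\leq i\leq r)
\end{align}
with $X_r$ perfect. An exact functor between module categories which
preserves projective modules preserves reducibility. It also carries a
sequence (\ref{chain}) to another one with the same $d_i$.
\end{rem}

\begin{lem}\label{gaps}
Let $A$ be self-injective, and let $X$ admit a sequence (\ref{chain}).
\begin{enumerate}
\item If $\tExt^n_A(X,Y)=0$ for $d_1+\cdots+d_r$ consecutive integers
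$n$, then it vanishes for all $n\in\Z$.
\item If $X$ is not perfect, the thick subcategory of the stable category
generated by $X$ contains a non-zero periodic object.
\end{enumerate}
\end{lem}
\begin{proof}
There are exact sequences
\[
\tExt^{n-1}_A(X_{i-1},Y)\longrightarrow\tExt^n_A(X_i,Y)\longrightarrow
\tExt^{n-d_i}_A(X_{i-1},Y).
\]
So passing from $X_{i-1}$ to $X_i$ shortens an interval of vanishing by
at most $d_i-1$. Hence $\tExt^*_A(X_{i-1},Y)$ vanishes in at least $d_i$
consecutive degrees, for each $i$. If $\tExt^*_A(X_i,Y)=0$, then
composition with $f_i$ makes $\tExt^*_A(X_{i-1},Y)$ periodic with period
$d_i$, and therefore zero. Since $X_r$ is stably zero, descending
induction gives the first statement.

For the second, take the least $i$ such that $X_i$ is perfect. Then
$X_{i-1}$ is stably non-zero and $f_i$ is a stable isomorphism.
\end{proof}

\begin{lem}\label{nonnilpotent}
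Let $K$ be a Hopf algebra whose trivial module is reducible. If $K$ is
not semisimple, then $H^*(K,k)=\Ext^*_K(k,k)$ contains a non-nilpotent
homogeneous element of positive degree.
\end{lem}
\begin{proof}
Assume there is no such element. We show by induction on $r$ that an
$r$--reducible finite sum $X=\bigoplus_j k[a_j]$ is perfect. This is
clear for $r=0$. For $r\geq1$, the morphism $f\colon X\to X[d]$ of the
definition is a matrix with homogeneous entries in $H^*(K,k)$. This ring
is graded commutative, so by our assumption the entries generate a finite
dimensional subalgebra. The entries of $f^e$ lie in this subalgebra and
have degrees $ed+a_j-a_l$. Thus $f^e=0$ for large $e$. Its cone
$X[ed]\oplus X[1]$ is $(r-1)$--reducible, hence perfect, and so $X$ is
perfect.

In particular $k$ is perfect. As $K$ is self-injective, $k$ is then
projective, and $K$ is semisimple.
\end{proof}

\section{Self-maps over filtered algebras}\label{Filtered}

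In this section $A$ is a filtered algebra and $B=\gr A$.

\begin{defn}
The Rees algebra $\widetilde A=\bigoplus_i(F_iA)t^i$ is graded by weight,
with $t$ of weight one. It is free of finite rank over $k[t]$, and
\[
\widetilde A/t\widetilde A=B,\qquad \widetilde A/(t-1)\widetilde A=A.
\]
A \emph{model} is a bounded above complex $P$ of finitely generated
graded free $\widetilde A$--modules, with weight preserving differential
and bounded cohomology. It has two specializations
\[
P_0=P/tP\in D^b(B),\qquad P_1=P/(t-1)P\in D^b(A).
\]
\end{defn}

\begin{rem}\label{modules}
Filter an $A$--module $M$ by $F_iM=(F_iA)M$. The graded module
$\widetilde M=\bigoplus_i(F_iM)t^i$ is free of finite rank over $k[t]$.
Since $\widetilde A$ is noetherian, $\widetilde M$ has a resolution $P$
by finitely generated graded free modules. This is a model with
$P_1\cong M$.
\end{rem}

\begin{defn}
For a model $P$, let
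\[
E^{n,w}=\prod_i\Hom_{\widetilde A}(P^i,P^{i+n})_w,\qquad
E=\bigoplus_{n,w}E^{n,w},
\]
where the subscript denotes the maps that raise weight by $w$. This is a
differential graded algebra under composition. Its differential
$\partial$ has bidegree $(1,0)$.
\end{defn}

\begin{rem}\label{complete}
The element $t$ is a central cocycle of bidegree $(0,1)$ and is not a
zero divisor in $E$. The quotient $E/tE$ is the endomorphism complex of
$P_0$, formed in the same way. Replacing the target $P_0$ by a bounded
complex of graded $B$--modules, we see that
\[
\bigoplus_w H^{n,w}(E/tE)=\Ext^n_B(P_0,P_0).
\]
Each graded module $\Hom_{\widetilde A}(P^i,P^{i+n})$ is bounded below in
weight. Therefore a series $\sum_{j\geq0}t^jc_j$ with
$c_j\in E^{n,w-j}$ is a finite sum in each factor of the product, and
defines an element of $E^{n,w}$.
\end{rem}

\begin{lem}\label{powers}
Let $x\in H^{n,w}(E/tE)$ be central, with $n$ even. For every $m\geq1$,
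the class $x^{p^{m-1}}$ lifts to a bihomogeneous class in $H(E/t^mE)$.
\end{lem}
\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $a\in E$ be
bihomogeneous, with $\partial a=t^mb$, and suppose that $a$ represents
$y=x^{p^{m-1}}$ modulo $t$. Since $t$ is not a zero divisor, $b$ is a
cocycle. Since $a$ has even degree,
\[
\partial(a^p)=t^mb',\qquad\text{where}\quad
b'=\sum_{i=0}^{p-1}a^i\,b\,a^{p-1-i}.
\]
The class of $b'$ in $H(E/tE)$ is
$\sum_i y^i[b]y^{p-1-i}=p\,y^{p-1}[b]=0$. So there is a bihomogeneous $c$
with $b'-\partial c\in tE$. The element $a^p-t^mc$ is a cocycle modulo
$t^{m+1}$ and represents $y^p$ modulo $t$.
\end{proof}

\begin{lem}\label{lifting}
Let $x\in H^{n,w}(E/tE)$ be central, with $n$ positive and even, and put
$s=w/n$. Assume that for some constant $C$
\begin{align}\label{line}
H^{u,v}(E/tE)=0\qquad\text{whenever}\quad v<su-C.
\end{align}
Then some positive power of $x$ lifts to a bihomogeneous cocycle of $E$.
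\end{lem}
\begin{proof}
Choose $m\geq1$ with $m>C-s$, and put $q=p^{m-1}$. By
Lemma~\ref{powers}, there is $a_m\in E^{qn,qw}$ which represents $x^q$
modulo $t$ and satisfies $\partial a_m\in t^mE$.

Suppose that $j\geq m$ and that $a_j\in E^{qn,qw}$ satisfies
$\partial a_j=t^jb_j$. Then $b_j$ is a cocycle of bidegree
$(qn+1,qw-j)$. We have
\[
qw-j<qw+s-C=s(qn+1)-C.
\]
By (\ref{line}), there is $c_j\in E^{qn,qw-j}$ with
$b_j-\partial c_j\in tE$. Put $a_{j+1}=a_j-t^jc_j$, so that
$\partial a_{j+1}\in t^{j+1}E$. By Remark~\ref{complete}, the element
$a_m-\sum_{j\geq m}t^jc_j$ is defined. Its differential lies in
$\bigcap_jt^jE=0$, and it is congruent to $a_m$ modulo $t$.
\end{proof}

\begin{thm}\label{filtered}
Let $A$ be a finite dimensional filtered algebra in characteristic $p$.
If $\gr A$ satisfies (Fg), then every $A$--module is reducible.
\end{thm}
\begin{proof}
Choose $x_1,\ldots,x_r\in HH^*(B)$ as in (Fg). Each $HH^n(B)$ is graded
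by weight. Replacing the $x_i$ by their components, we may assume that
$x_i$ has bidegree $(n_i,w_i)$. Number them so that the slopes
$s_i=w_i/n_i$ satisfy $s_1\leq\cdots\leq s_r$. We prove the following by
descending induction on $i$.
\begin{quote}
If $P$ is a model and $x_1,\ldots,x_i$ act nilpotently on $P_0$, then
$P_1$ is $(r-i)$--reducible.
\end{quote}
By Remark~\ref{modules}, the case $i=0$ gives the theorem.

Let $i=r$. Put $N=A/\operatorname{rad}A$ and consider
$V=\Hom_{\widetilde A}(P,\widetilde N)$. This is a complex of finitely
generated graded free $k[t]$--modules. The cohomology of $V/tV$ is
$\Ext^*_B(P_0,\gr N)$. It is finitely generated over
$k[x_1,\ldots,x_r]$, and all $x_j$ act nilpotently, so it vanishes in
large degrees. Hence $t$ is surjective on $H^n(V)$ for large $n$, and
$H^n(V)=0$ by the graded Nakayama lemma. It follows that
$\Ext^n_A(P_1,N)=H^n(V/(t-1)V)$ vanishes for large $n$. So $P_1$ is
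perfect.

Now let $i<r$ and put $x=x_{i+1}$. Since $x_1,\ldots,x_i$ act
nilpotently, $H(E/tE)$ is generated over $k[x_{i+1},\ldots,x_r]$ by
finitely many bihomogeneous elements. Multiplication by
$x_{i+1},\ldots,x_r$ does not decrease the value of $v-s_{i+1}u$ on a
bidegree $(u,v)$. Therefore (\ref{line}) holds with $s=s_{i+1}$ and some
$C$. By Lemma~\ref{lifting}, there is a chain map
$f\colon P\to P[qn_{i+1}]$, homogeneous in weight, whose reduction modulo
$t$ represents the action of $x^q$.

Fix $e\geq1$, and let $P'$ be the mapping cone of $f^e$, with the weights
of the target shifted so that $P'$ is a model. Put $\xi=x^{qe}$ and
$d=qen_{i+1}$. In $D^b(B)$ there is a triangle
\[
P_0\xrightarrow{\ \xi\ }P_0[d]\xrightarrow{\ \iota\ }P'_0
\xrightarrow{\ \pi\ }P_0[1].
\]
Suppose that an even Hochschild class $\eta$ satisfies
$\eta_{P'_0}\iota=0$ and $\pi\eta_{P'_0}=0$, where we omit the shifts.
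Then $\eta_{P'_0}=\alpha\pi=\iota\beta$ for some $\alpha$ and $\beta$, so
its square $\alpha\pi\iota\beta$ is zero. By naturality this applies to
every $\eta$ that vanishes on $P_0$. It also applies to $\eta=\xi$,
because consecutive morphisms in a triangle compose to zero. Thus
$x_1,\ldots,x_{i+1}$ act nilpotently on $P'_0$.

By induction $P'_1$ is $(r-i-1)$--reducible. It is the cone of the $e$th
power of the self-map of $P_1$ induced by $f$. Since $e$ was arbitrary,
$P_1$ is $(r-i)$--reducible.
\end{proof}

\begin{cor}
Let $A$ be a self-injective filtered algebra such that $\gr A$ satisfies
(Fg). If $\Ext^n_A(M,M)=0$ for all large $n$, then the module $M$ is
projective.
\end{cor}
\begin{proof}
Theorem~\ref{filtered} and Lemma~\ref{gaps} give $\tExt^0_A(M,M)=0$.
\end{proof}

\begin{rem}
The proof lifts a power of $x_{i+1}$ only to an iterated cone, and the
power depends on that cone. It gives no lift of $x_{i+1}$ to the original
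module when $i\geq1$. This is the point at which the argument falls short
of finite generation.
\end{rem}

\section{Technical lemmata on filtrations}\label{Technical}

\begin{defn}
A \emph{quantum complete intersection at roots of unity} is an algebra
\[
Q=k\langle z_1,\ldots,z_n\rangle\big/
\bigl(z_i^{h_i},\ z_iz_j-q_{ij}z_jz_i\ (i<j)\bigr),
\]
where $h_i\geq2$ and every $q_{ij}$ is a root of unity. The tensor
product of two such algebras is another one.
\end{defn}

\begin{lem}\label{fg}
Let a finite abelian group $T$ of order prime to $p$ act on such an
algebra $Q$. Then $Q\#kT$ satisfies (Fg).
\end{lem}
\begin{proof}
Bergh and Oppermann \cite{BO} proved that a quantum complete intersection
at roots of unity satisfies (Fg). Replace the classes $x_i\in HH^*(Q)$
first by their components in the eigenspaces of $T$, and then by their
$|T|$th powers. They are now invariant. As $|T|$ is invertible, they are
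represented by equivariant extensions of $Q$--bimodules. These induce
classes in $HH^*(Q\#kT)$ whose actions restrict to those of the $x_i$.
Finally, $\Ext^*_{Q\#kT}(X,Y)=\Ext^*_Q(X,Y)^T$ is a submodule of a
finitely generated $k[x_1,\ldots,x_r]$--module.
\end{proof}

\begin{lem}\label{iterate}
Let $A_0,\ldots,A_m$ be algebras, with $A_j$ graded by $\Z^j$. Suppose
that $A_{j+1}=\gr A_j$, with its induced $\Z^{j+1}$--grading, for a
filtration of $A_j$ by graded subspaces. Then $A_0$ has a filtration with
$\gr A_0\cong A_m$ as an algebra.
\end{lem}
\begin{proof}
Choose a homogeneous basis of $A_m$ containing $1$, with degrees
$v_i\in\Z^m$. Lift it successively to homogeneous bases of
$A_{m-1},\ldots,A_0$, lifting $1$ to $1$. A structure constant $c_{ij}^l$
of $A_0$ vanishes unless $v_i+v_j-v_l\geq0$ in the lexicographic order.
The structure constants of $A_m$ are obtained by keeping those for which
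equality holds. Choose a homomorphism $\lambda\colon\Z^m\to\Z$ that is
positive on the finitely many lexicographically positive vectors
$v_i+v_j-v_l$. Giving the $i$th basis vector of $A_0$ the weight
$\lambda(v_i)$ defines the required filtration.
\end{proof}

The next lemma is a form of Kharchenko's Poincar\'e--Birkhoff--Witt
theorem \cite{Kharchenko}. Degenerations of this kind are used in
\cite{MPSW} and \cite{AAPW}. We include a proof that is valid in any
characteristic.

\begin{lem}\label{pbw}
Let $\Lambda$ be an abelian group, with a bicharacter $\chi$ whose values
are roots of unity and a homomorphism $\deg\colon\Lambda\to\Z$. Let $R$
be a finite dimensional $\Lambda$--graded braided Hopf algebra with
braiding $a\otimes b\mapsto\chi(a,b)\,b\otimes a$. Assume that $R$ is
non-negatively graded by $\deg$, with degree zero part $k$. Then $R$ has
a filtration by $\Lambda$--graded subspaces such that $\gr R$ is a
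quantum complete intersection at roots of unity.
\end{lem}
\begin{proof}
All elements of $R$ considered below are homogeneous. Let $K\neq R$ be a
graded subalgebra with $\Delta(K)\subseteq K\otimes R$, and put
\[
W=\{z\in R\mid\Delta(z)-z\otimes1\in K\otimes R\}.
\]
An element of least degree outside $K$ belongs to $W$. So we may choose
$z\in W\setminus K$ of largest degree. For $a\in K$ write
$[a,z]=az-\chi(a,z)za$. Modulo $K\otimes R$ we have
\begin{align*}
\Delta[a,z]
&\equiv\Delta(a)(z\otimes1)-\chi(a,z)(z\otimes1)\Delta(a)\\
&=\chi(a_{(2)},z)\,[a_{(1)},z]\otimes a_{(2)}.
\end{align*}
We claim that $[a,z]\in K$, and use induction on $\deg a$. If $\deg a=0$
the bracket is zero. Otherwise the formula and the induction hypothesis
give $[a,z]\in W$. Its degree exceeds that of $z$, so it lies in $K$.

Put $U_m=\sum_{j\leq m}Kz^j$ and $U_{-1}=0$. The claim gives
$U_lU_m\subseteq U_{l+m}$. Together with $z\in W$, this implies
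\[
\Delta(U_m)\subseteq U_m\otimes R,\qquad
\Delta(az^m)\equiv\chi(a_{(2)},z)^m\,a_{(1)}z^m\otimes a_{(2)}
\pmod{U_{m-1}\otimes R}
\]
for $a\in K$. Let $h\geq2$ be least with $z^h\in U_{h-1}$. Suppose that
$az^m\in U_{m-1}$ for some non-zero $a\in K$. In the last congruence,
take the component whose second factor has the degree of $a$. We get
$z^m\otimes a\in U_{m-1}\otimes R$, and hence $m\geq h$. Therefore
\[
K'=\bigoplus_{j<h}Kz^j
\]
is a direct sum. It is a graded subalgebra with
$\Delta(K')\subseteq K'\otimes R$.

Starting from $K_0=k$, we obtain a chain
$K_0\subset\cdots\subset K_n=R$ and elements $z_j$ such that
\[
K_j=\bigoplus_{e<h_j}K_{j-1}z_j^e,\qquad
[z_i,z_j]\in K_{j-1}\quad(i<j).
\]
Choose positive integers $w_j>\sum_{i<j}(h_i-1)w_i$, and give $z_j$ the
weight $w_j$. Let $F_mR$ be spanned by the words in the $z_j$ of total
weight at most $m$. Then $K_{j-1}\subseteq F_{w_j-1}R$, so that
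$[z_i,z_j]\in F_{w_j-1}R$ and $z_j^{h_j}\in F_{h_jw_j-1}R$. Thus $\gr R$
is a quotient of the quantum complete intersection with
$q_{ij}=\chi(z_i,z_j)$ and exponents $h_j$. Both have dimension
$h_1\cdots h_n$, so they are isomorphic.
\end{proof}

\section{Applications}\label{Applications}

\subsection{Pointed Hopf algebras and their doubles}

In this subsection $H$ is a pointed Hopf algebra. We assume that its
group $G$ of group-like elements has a normal Sylow $p$--subgroup with
abelian quotient $\Gamma$. This holds if $G$ is abelian, if $G$ is a
$p$--group, and in particular if $H$ is connected.

\begin{thm}\label{double}
The algebra $D(H)$ has a filtration whose associated graded algebra
satisfies (Fg).
\end{thm}
\begin{proof}
For any Hopf algebra $L$, the double is $L^*\otimes L$, with $L^*$ and
$L$ as subalgebras and the commutation rule
\begin{align}\label{cross}
h\cdot f=f\bigl(S^{-1}(h_{(3)})\,(-)\,h_{(1)}\bigr)\cdot h_{(2)}
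\qquad(h\in L,\ f\in L^*).
\end{align}
Suppose that $L$ has a filtration respected by all its structure maps.
Give $L^*$ the dual filtration $F_iL^*=(F_{-i-1}L)^\perp$, and $D(L)$ the
tensor product filtration. Every map occurring in (\ref{cross}),
including the evaluation pairing, is filtered. Hence $D(L)$ is a filtered
algebra and $\gr D(L)=D(\gr L)$.

We use this twice. Since $H$ is pointed, its coradical filtration is a
Hopf algebra filtration. Let $H'$ be the associated graded Hopf algebra.
The kernel of $H'\to kG\to k\Gamma$ is a graded Hopf ideal. It is
nilpotent, because $H'$ is finite dimensional and the kernel of
$G\to\Gamma$ is a $p$--group. Filter $H'$ by the powers of this ideal,
and let $L$ be the resulting $\Z^2$--graded Hopf algebra. Changing the
sign of the second grading, we write $L=\bigoplus_{n\geq0}L_n$, with
$L_0=k\Gamma$. The dual $L^*=\bigoplus_{n\geq0}L_n^*$ has degree zero
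part $k\widehat\Gamma$, since $|\Gamma|$ is prime to $p$.

Let $\pi\colon L\to k\Gamma$ be the projection, and put
\begin{align*}
R&=\{h\in L\mid h_{(1)}\otimes\pi(h_{(2)})=h\otimes1\},\\
R'&=\{f\in L^*\mid f(hg)=f(h)\text{ for all }h\in L,\ g\in\Gamma\}.
\end{align*}
By Radford's biproduct theorem, $L=R\#k\Gamma$ and
$L^*=R'\#k\widehat\Gamma$. Here $R$ and $R'$ are connected graded Hopf
algebras in the categories of Yetter--Drinfeld modules over $\Gamma$ and
$\widehat\Gamma$. Such a module is a vector space graded by
$\Gamma\times\widehat\Gamma$, and the braiding is given by a bicharacter.
So Lemma~\ref{pbw} applies to $R$ and $R'$, with
$\Lambda=\Z^2\times\Gamma\times\widehat\Gamma$.

Next filter $D(L)$ by giving $L_m^*\otimes L_n$ the weight $m+n$. A term
of (\ref{cross}) has the same weight as $f\otimes h$ if $h_{(1)}$ and
$h_{(3)}$ have degree zero, and has smaller weight otherwise. This is
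therefore an algebra filtration. Let $h\in R$ satisfy
$\pi(h_{(1)})\otimes h_{(2)}=g\otimes h$ with $g\in\Gamma$. In the
associated graded algebra, (\ref{cross}) becomes
\[
h\cdot f=f\bigl((-)g\bigr)\cdot h.
\]
Thus $h$ commutes with $R'$, and $h\gamma=\gamma(g)\gamma h$ for
$\gamma\in\widehat\Gamma$. Also $g\cdot f=f(g^{-1}(-)g)\cdot g$ for
$g\in\Gamma$. So $\Gamma$ commutes with $\widehat\Gamma$ and acts by
scalars on the homogeneous components of $R'$. Comparing dimensions, we
obtain
\[
\gr D(L)\cong(R'\otimes R)\#kT,\qquad T=\widehat\Gamma\times\Gamma,
\]
where $T$ acts by scalars on the homogeneous components of $R$ and $R'$.

Finally, filter $R$ and $R'$ as in Lemma~\ref{pbw}, and give $T$ weight
zero. The associated graded algebra is $Q\#kT$, with $Q$ a quantum
complete intersection at roots of unity. We have passed from $D(H)$ to
$Q\#kT$ by four filtrations, each by subspaces that are homogeneous for
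the gradings produced before it. Lemma~\ref{iterate} and Lemma~\ref{fg}
finish the proof.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a Hopf algebra such that the categories of modules over $D(K)$
and $D(H)$ are tensor equivalent. Then there is an integer $g\geq1$ for
which the following hold.
\begin{enumerate}
\item If $M$ and $N$ are $K$--modules and $\tExt^n_K(M,N)=0$ for $g$
consecutive integers $n$, then $\tExt^n_K(M,N)=0$ for all $n\in\Z$.
\item If $\Ext^n_K(M,M)=0$ for $g$ consecutive positive integers $n$,
then $M$ is projective. In particular $K$ satisfies the Auslander--Reiten
conjecture.
\item If $K$ is not semisimple, then $H^*(K,k)$ contains a non-nilpotent
homogeneous element of positive degree.
\item Every non-zero thick subcategory of the stable category of $K$
contains a non-zero periodic module.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{filtered} and Theorem~\ref{double}, the trivial
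$D(H)$--module is reducible. So is the trivial $D(K)$--module. Since
$D(K)$ is free over $K$, Remark~\ref{functor} shows that the trivial
$K$--module is reducible. The third statement follows from
Lemma~\ref{nonnilpotent}.

Choose a sequence (\ref{chain}) for the trivial $K$--module, and put
$g=\max(1,d_1+\cdots+d_r)$. For every $K$--module $M$, the functor
$-\otimes M$ is exact and preserves projective modules. It therefore
gives a sequence (\ref{chain}) for $M$ with the same $d_i$. The first and
fourth statements follow from Lemma~\ref{gaps}. The second follows from
the first, because $\tExt^0_K(M,M)=0$ only if $M$ is projective.
\end{proof}

\begin{cor}
The conclusions of Theorem~\ref{main} hold for $H$ and for every Hopf
algebra obtained from $H$ by taking duals, Drinfeld twists and cocycle
deformations. In particular they hold for all finite dimensional
connected Hopf algebras and all finite dimensional local Hopf algebras in
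characteristic $p$.
\end{cor}
\begin{proof}
Modules over the double form the Drinfeld center of the category of
modules. A twist does not change the tensor category of modules, and
dualizing does not change its center up to tensor equivalence
\cite[Sections 7.14 and 7.16]{EGNO}. A cocycle deformation is the dual of
a twist of the dual.
\end{proof}

\subsection{A computation in characteristic zero}\label{zero}

The following algebra is a unipotent variant of Schulz's example
\cite{Schulz}. Let
\[
A=k\langle x,y\rangle/(x^2,\ xy+yx,\ y^2-xy).
\]
It is a Frobenius algebra with basis $1,x,y,xy$. If $x$ has weight one
and $y$ has weight two, then $\gr A$ is an exterior algebra, which
satisfies (Fg).

Put $a_\lambda=y+\lambda x$. Then $a_\mu a_\lambda=(1+\mu-\lambda)xy$, so
the left annihilator of $a_\lambda$ is $Aa_{\lambda-1}$. The module
$M=A/Aa_0$ has basis $1,x$. It has a free resolution whose differentials
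are the right multiplications by $a_0,a_{-1},a_{-2},\ldots$. After we
apply $\Hom_A(-,M)$, the differential that leaves degree $n$ sends $1$ to
$-nx$ and $x$ to $0$.

In characteristic zero this gives $\Ext^n_A(M,M)=0$ for all $n\geq2$,
although $M$ is not projective. Lemma~\ref{gaps} holds over any field, so
$M$ is not reducible, and Theorem~\ref{filtered} fails. In characteristic
$p$ the same complex has non-zero cohomology exactly in the degrees
congruent to $0$ or $1$ modulo $p$.

\end{document}
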